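\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,empheq}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}

\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\defn}{\triangleq}
\newcommand{\concat}{\sqcup}
\newcommand{\ite}[3]{\textbf{if }#1\textbf{ then }#2\textbf{ else }#3}
\newcommand{\lno}[1]{\text{\scriptsize #1}\quad}

\title{Parallel RAM from Cyclic Circuits, Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heath proved that a combinational Boolean circuit with cycles can simulate a
concurrent-read concurrent-write parallel RAM (PRAM). Polynomial work $W(n)$
costs $O(W(n)\cdot\log^4 n)$ gates, and a run of $T$ steps costs
$T\cdot O(\log^3 n)$ gate delay. The proof passes through an intermediate
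machine with read-once memory, which runs a recursive parallel program on trees.

We prove the same bounds for the same PRAM directly. Each executed instruction
occupies one slot of the circuit and locates the previous access to its address,
one address bit at a time. A three-line circuit handles each bit, and one more
copy of that circuit performs all reads and combining writes. Beyond
elementary arithmetic circuits, the only result we import is Batcher's sorting
network.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} PRAM Simulation, Cyclic Circuits,
Parallel Prefix}

\tableofcontents

\section{Introduction}

A parallel random access machine (PRAM) runs many processors in lockstep against
one shared memory. Its \emph{work} counts executed instructions, and its
\emph{runtime} counts steps. A Boolean circuit looks like a poor match for such a
machine: the wires are fixed in advance, while a program chooses each address
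from values it has just read.

Heath~\cite{Hea23} showed that the mismatch costs only polylogarithmic factors if
the wiring may contain cycles. Such a circuit has no clock and no registers. Each
wire acquires one value and keeps it, but the order in which the wires do so
depends on the input.

The original proof has two halves. One builds a \emph{parallel single access
machine} from gates. The other programs that machine to simulate a PRAM by
repeatedly splitting and merging a tree of memory cells and a tree of processors.

\subsection{Our Contribution: A Direct Proof}

We give a shorter proof of Heath's theorem, with no intermediate machine.

\paragraph{The model.}
We keep the PRAM of~\cite{Hea23} in full. Processors fork and die freely, and they
share an input tape and an output tape. Simultaneous writes are combined, oldest
processor first, by an associative operation $\star$ that need not commute.
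Section~\ref{sec:pram-model} gives the details.

\begin{theorem}[PRAM from Cyclic Circuits]\label{thm:main}
Let $\mathcal P$ be a PRAM program whose work on inputs of length $n$ is at most
$W=W(n)$, and put $L=\lceil\log(n+W)\rceil$. Some legal cyclic circuit $C_n$ with
$O(W\cdot L^4)$ gates of fan-in two computes $\mathcal P$ on all these inputs. On
an input where $\mathcal P$ takes $T$ steps, every wire of $C_n$ settles within
delay $T\cdot O(L^3)$.
\end{theorem}

The proof in~\cite{Hea23} assumes that $W$ is polynomial in $n$ (see Lemma~1
there). Then $L=\Theta(\log n)$, and our bounds are exactly those
of~\cite[Theorem~1]{Hea23}: size $O(W(n)\cdot\log^4 n)$ and delay
$T\cdot O(\log^3 n)$.

\subsection{Intuition and Novelty}

A routing network can follow many pointers at once, provided that no two have the
same target. Now give each memory access a pointer to \emph{the previous access
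whose address has the same first $d$ bits}. For fixed $d$ these pointers
automatically have distinct targets, and following them once yields the pointers
for $d+1$. When the accesses of each step are sorted, the pointers that stay within
a step join neighbors, so a prefix computation follows all of them in parallel.

Our contribution is to turn this observation into the whole memory circuit. As a
result, the following parts of the original proof disappear:
\begin{itemize}
  \item the single access machine, and the compilation of recursive programs to
    it with call stacks and carefully timed return pointers;
  \item the processor tree, the tree merges, and the amortization and pipelining
    arguments that bound their cost;
  \item the clean-up phase that consumes every unused cell and port.
\end{itemize}
In their place we use two textbook circuits, a prefix scan and a sorting network.

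\subsection{Related Work}

\paragraph{PRAM and cyclic circuits.}
Stockmeyer and Vishkin~\cite{SV84} simulated PRAM by acyclic circuits with
polynomial overhead. The semantics of cyclic circuits is developed
in~\cite{Mal93,MSB12,RB12}. Heath, Kolesnikov and Ostrovsky~\cite{HKO23} combined
cycles with routing networks to simulate sequential RAM in quasilinear size.

The closest work is~\cite{Hea23}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. We keep three of its ideas: routing that
depends only on a prefix of the requests, allocating processors by compacting two
possible successors per instruction, and organizing memory by address prefixes.
Our $\var{pack}$ and $\var{fetch}$ are versions of its filter and permutation
network that tolerate unused ports. We prove everything we need about them.

\paragraph{Position maps.}
The recursion on address bits is a form of the recursive position map of oblivious
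RAM~\cite{SCSL11}, which~\cite{BCP16} extends to parallel accesses. It can also be
read as path copying in a persistent trie (see~\cite{DSST89}).

\paragraph{Sorting, scanning and routing.}
Resolving concurrent accesses by sorting is classical, as is compaction by ranking
and routing~\cite{NS81}. For self-routing by radix splitting, see~\cite{CC96}. We
use the doubling scan~\cite{HS86} in segmented form~\cite{Ble89}, and carry-save
addition~\cite{Wal64}. The function computed by our $\var{fold}$ is the multiprefix
operation of Ranade, Bhatt and Johnsson~\cite{RBJ88}.

\section{Overview}

This section is informal, and the proof does not rely on it.

\paragraph{Slots and batches.}
The circuit has a row of $O(W)$ \emph{slots}, one per executed instruction. The
instructions of step $t$ fill an interval of slots, called batch $t$. The
boundaries between batches depend on the input and are carried on wires. Each
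batch computes the processor states of the next step, and a compaction network
feeds them back into the next free slots. The feedback works because no batch ever
waits for a later one.

\paragraph{Finding the previous access.}
Let $p^d_i$ be the last slot before $i$ whose address agrees with that of slot $i$
in the first $d$ bits, or $0$ if there is none. For the addresses $01,10,00,01$,
\[
  \vb p^0=(0,1,2,3),\qquad \vb p^1=(0,0,1,3),\qquad \vb p^2=(0,0,0,1).
\]
For each $d$, every slot keeps a pair: the latest slots so far that extend its
$d$-bit prefix by $0$ and by $1$. Slot $i$ fetches the pair of slot $p^d_i$, reads
$p^{d+1}_i$ from one coordinate, and overwrites that coordinate with $i$ to get
its own pair. In the example, slot $4$ follows $p^1_4=3$ to the pair $(3,1)$,
learns that $p^2_4=1$, and keeps $(3,4)$.

\paragraph{Asymptotics.}
Following one array of pointers costs $O(L^3)$ gates per slot and $O(L^2)$ delay
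per batch. There are $O(L)$ address bits, which gives the factors $L^4$ and $L^3$.

\section{Preliminaries}

\subsection{Word Parallel RAM}\label{sec:pram-model}

We recall the model of~\cite[Section~3.1]{Hea23}. Words have $\Theta(\log n)$ bits
and addresses have $\ell=O(\log n)$ bits. All processors run one program of
constant size. Each has a local state of $O(1)$ words, including a program counter.
Initially the memory is zero and there is one processor, whose local state is zero.

In a step, each processor executes one instruction. It applies a function $f$ to
its local state, reads or writes a memory word, pops a word from the input tape,
appends a word to the output tape, forks a child whose local state is a function
$f$ of its own, or dies. The machine halts when no processor remains. The functions
$f$ and the associative operation $\star$ are given by cyclic circuits of size and
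delay $O(\log^2 n)$.

\paragraph{Conflicts.}
Older processors have priority, and processors of equal age are ranked as their
parents were. So the priority order of step $t+1$ lists the survivors of step $t$
in their old order, then the new children in the order of their parents. The tapes
serve processors in priority order, and an exhausted input tape yields zeros. Reads
see the memory as it was at the start of the step. A written cell receives the
$\star$-product, in priority order, of the words written to it in that step.

\subsection{Notation}

\begin{itemize}
  \item Logarithms have base two, and $N$ is the least power of two greater
    than $W$.
  \item An \emph{array} $\vb x=\langle x_i\rangle_i=(x_1,\dots,x_m)$ has
    $O(L)$-bit entries. Its length $m\le 2N$ is a power of two. Arrays are
    truncated or zero-padded to fit, and $\concat$ concatenates them.
  \item $0$ also denotes the all-zero string, and $x_0$ always means $0$.
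  \item Tuples are compared lexicographically, and $[P]$ is the truth value of $P$.
\end{itemize}

\section{Cyclic Circuits}

\subsection{Semantics and Delay}

A \emph{cyclic circuit} consists of input wires, the constant $1$, and AND and XOR
gates of fan-in two. The wiring and the fan-out are unrestricted.

\begin{definition}[Settling]
The inputs and the constant \textbf{settle} at time $0$. A gate's output settles
one time unit after its settled inputs determine it. Thus XOR waits for both
inputs, and AND waits for both inputs or for one that is $0$.
\end{definition}

Settling times are the wire delays of~\cite[Definition~4]{Hea23}. A circuit is
\emph{legal} if, on each input, exactly one assignment to the wires satisfies all
gates. If every wire settles, then the settled values form such an assignment, and
by induction on time every such assignment agrees with them. So legality will
follow from our delay bound.

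\subsection{Blocks}

Our circuit consists of acyclic pieces, called \emph{blocks}, joined by named
arrays. A block may contain the circuits for $f$ and $\star$. We regard each of
these as one large gate that waits for all its inputs and counts $O(L^2)$ toward
size and depth.

\begin{definition}[Needs]
Fix values for the inputs of a block. An output \textbf{needs only} a set $A$ of
inputs if it settles when the inputs in $A$ receive their values and the others
never settle.
\end{definition}

\begin{lemma}[Timing]\label{lem:timing}
Suppose that a block of depth $D$ lies in a cyclic circuit, and that one of its
outputs needs only $A$. If the inputs in $A$ settle to the fixed values by time
$\tau$, then that output settles by time $\tau+D$, to the value it has on the full
fixed input.
\end{lemma}
\begin{proof}
Induct on depth over the wires that settle from $A$ alone. Each is determined by
shallower such wires, whatever the remaining wires do.
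\end{proof}

We use two small blocks throughout.

\paragraph{Conditionals.}
We implement $\ite{s}{x}{y}$ bitwise as $s\cdot x\oplus(1\oplus s)\cdot y$. It
needs only $s$ and the selected branch.

\paragraph{Interval ORs.}
Implement $x\vee y$ as $1\oplus(1\oplus x)\cdot(1\oplus y)$. Given $m$ bits,
compute by doubling the OR of every interval whose length is a power of two. This
takes size $O(mL)$ and depth $O(L)$. Any interval is a union of two such intervals,
so its OR costs $O(1)$ further gates. That OR needs only the bits of its interval.
If one of them is $1$, it needs only that bit.

\section{Routing from Gates}

This section builds four blocks: $\var{scan}$, $\var{sort}$, $\var{pack}$ (with its
reverse, $\var{unpack}$), and $\var{fetch}$. Each can serve a prefix of its input
while the rest is unsettled.

\subsection{Scanning}

\begin{lemma}[Scan]\label{lem:scan}
Let $\circ$ be associative, with a circuit of size and depth $O(\gamma)$, where
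$\gamma\ge L$. There is a block $\var{scan}_\circ$ of size $O(m\gamma L)$ and depth
$O(\gamma L)$ that takes an array $\vb u$ and a mark bit per position, and outputs
\[
  y_i=\begin{cases}
    u_i & \text{if $i=1$ or $i$ is marked,}\\
    y_{i-1}\circ u_i & \text{otherwise.}
  \end{cases}
\]
Output $y_i$ needs only the inputs at positions $1,\dots,i$.
\end{lemma}
\begin{proof}
Mark position $1$. In round $k=0,\dots,\log m-1$, each unmarked position $i>2^k$
replaces $u_i$ by $u_{i-2^k}\circ u_i$ and copies the mark of position $i-2^k$.
After $k$ rounds, $i$ is marked exactly when the window $(i-2^k,i]$ contains an
original mark. It holds the product of the original entries from the last such
mark to $i$, or of the whole window if there is none. So it finally holds $y_i$.
No position is wired to a later one.
\end{proof}

\subsection{Sorting Batches}

An array $\vb b$ of \emph{end flags} cuts $1,\dots,m$ into intervals, called
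\emph{batches}. A batch ends at each $i$ with $b_i=1$, and at $m$.

\begin{lemma}[Sort]\label{lem:sort}
There is a block $\var{sort}(\vb b,\vb x)$ of size $O(mL^3)$ and depth $O(L^3)$
that sorts each batch of $\vb x$ into nondecreasing order. If a batch ends at $e$,
then outputs $1,\dots,e$ need only the inputs at positions $1,\dots,e$.
\end{lemma}
\begin{proof}
Batcher's odd--even merge sort~\cite{Bat68} sorts any $m$ keys with $O(\log^2 m)$
layers of disjoint comparators $(i,j)$, where $i<j$ and the smaller key goes to
$i$. A comparator has size and depth $O(L)$. Use conditionals to bypass comparator
$(i,j)$ when $b_i\vee\dots\vee b_{j-1}=1$, that is, when it joins different batches.

To see that this sorts each batch, imagine prefixing every entry with its batch
number and running the unmodified network. The batch numbers start in order, so no
comparator between batches ever swaps. Both networks therefore make the same moves.

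Finally, supply only the inputs up to $e$. A comparator with $i\le e<j$ is bypassed
on account of $b_e=1$ alone, and it passes on entry $i$ without waiting for entry
$j$. So positions $1,\dots,e$ settle in every layer.
\end{proof}

\subsection{Packing}

\begin{lemma}[Pack]\label{lem:pack}
There are blocks $\var{pack}(\vb x)$ and $\var{unpack}(\vb x,\vb r)$ of size
$O(mL^2)$ and depth $O(L)$ that behave as follows. If $x_i$ is the $k$-th nonzero
entry of $\vb x$, then
\begin{itemize}
  \item $\var{pack}(\vb x)_k=x_i$, and it needs only $x_1,\dots,x_i$;
  \item $\var{unpack}(\vb x,\vb r)_i=r_k$, and it needs only $x_1,\dots,x_i$
    and $r_k$.
\end{itemize}
All other outputs are $0$. If $x_i=0$, then $\var{unpack}(\vb x,\vb r)_i$ needs
only $x_i$.
\end{lemma}
\begin{proof}
Attach to each $x_i$ the bit $[x_i\ne0]$ and a \emph{rank}, the number of nonzero
entries before it. Compute the ranks by the doubling of Lemma~\ref{lem:scan},
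keeping each partial sum as an unevaluated sum of two numbers. Two layers of full
adders reduce four summands to two, so each round has constant depth. One ordinary
addition per position finishes the job. This takes size $O(mL^2)$ and depth $O(L)$.

We now build a network of switches that permutes the entries, taking a nonzero
entry of rank $c$ to output $c+1$. For $m=1$ it is a wire. For $m>1$, take two
networks of half the length, numbered $0$ and $1$, and let output $k$ of network
$\beta$ be output $2k-1+\beta$ of the whole. Switch $j$ sends one of
$x_{2j-1},x_{2j}$ to input $j$ of each network, dropping the low bits of their
ranks. If $x_{2j-1}\ne0$, the switch sends $x_{2j-1}$ to the network given by the
parity of its rank. Otherwise it does this for $x_{2j}$.

Two nonzero entries at one switch have consecutive ranks. So \emph{every} nonzero
entry of rank $c$ enters network $c\bmod2$. There it is preceded by exactly
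$\lfloor c/2\rfloor$ nonzero entries, which is its new rank. By induction it
reaches output $2\lfloor c/2\rfloor+1+(c\bmod 2)=c+1$.

If $x_i\ne0$ is at switch $j$, then $x_1,\dots,x_i$ suffice to set switches
$1,\dots,j$ and to settle the first $j$ inputs of the network that $x_i$ enters. By
induction they set every switch on the path of $x_i$. The network has $\log m$
layers of switches, each switch of size $O(L)$ and constant depth. This gives
$\var{pack}$.

For $\var{unpack}$, compute the same switch settings and send $\vb r$ through a
mirror image of the network. Then $r_k$ retraces the path of $x_i$. A final
conditional outputs $0$ wherever $x_i=0$.
\end{proof}

\subsection{Following Pointers}

\begin{lemma}[Fetch]\label{lem:fetch}
There is a block $\var{fetch}(\vb p,\vb z)$ of size $O(mL^3)$ and depth $O(L^2)$
with the following property. If the nonzero entries of $\vb p\in\{0,\dots,m\}^m$
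are distinct, then output $i$ is $z_{p_i}$, and it needs only $p_1,\dots,p_i$ and
$z_{p_i}$.
\end{lemma}
\begin{proof}
For $m=1$, use a conditional. For $m>1$, let $\vb z^0,\vb z^1$ be the halves of
$\vb z$. Let $q^\beta_i\in\{1,\dots,m/2\}$ be the position within $\vb z^\beta$ to
which $p_i$ points, and let $q^\beta_i=0$ if $p_i$ does not point into that half.
Output $\vb r^0\oplus\vb r^1$, where
\[
  \vb r^\beta\defn
  \var{unpack}\bigl(\vb q^\beta,\ \var{fetch}(\var{pack}(\vb q^\beta),\vb z^\beta)\bigr).
\]
The nonzero entries of $\vb q^\beta$ are distinct, so there are at most $m/2$ of
them and they fit in an inner $\var{fetch}$ of length $m/2$.

If $q^\beta_i=0$, then $r^\beta_i=0$, and it needs only $p_i$. Otherwise, say that
$q^\beta_i$ is the $k$-th nonzero entry. The first $k$ packed pointers need only
$p_1,\dots,p_i$. By induction, output $k$ of the inner $\var{fetch}$ is $z_{p_i}$
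and needs only these pointers and $z_{p_i}$. Then $\var{unpack}$ returns it to
position $i$. The size and depth satisfy $S(m)=2S(m/2)+O(mL^2)$ and
$D(m)=D(m/2)+O(L)$.
\end{proof}

\section{Memory from Routing}

Fix a division of the slots $1,\dots,N$ into batches, numbered from $1$. The
circuits below do not depend on this division. We will give each named array an
\emph{intended value}. The array is \emph{ready through $t$} once its entries in
batches $1,\dots,t$ have settled to their intended values.

A \emph{request} $r_i$ is a read or a write of an address $a_i\in\{0,1\}^\ell$. A
write also carries a word $x_i$ and its batch number $t_i$. An array of requests is
\emph{ordered} if each batch is sorted by address, with the reads of each address
before the writes to it. This section proves the following.

\begin{lemma}[Memory]\label{lem:memory}
There is a circuit $\var{memory}(\vb r)$ of size $O(NL^4)$, made of blocks of depth
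$O(L^3)$. For every ordered $\vb r$, its arrays have intended values such that:
\begin{enumerate}
  \item[(a)] If $r_i$ is a read, then output $i$ is the $\star$-product, from left
    to right, of the words written to $a_i$ in the last earlier batch that writes
    to $a_i$. If there is no such batch, output $i$ is $0$.
  \item[(b)] If $\vb r$ is ready through $t$ and the memory's arrays are ready
    through $t-1$, then $O(L^3)$ time later these arrays, including the output, are
    ready through $t$.
\end{enumerate}
\end{lemma}

\subsection{Folding Along Pointers}

Let $\circ$ be associative with identity $0$, and let it have a circuit of size and
depth $O(\gamma)$, where $L\le\gamma\le L^2$. The circuit
$\var{fold}_\circ(\vb p,\vb v)$ is the following cycle of three blocks. Its output
is $\vb y$ and its size is $O(NL^3)$.
\begin{empheq}[box=\fbox]{align*}
  \lno{1}& u_i\defn\ite{p_i=i-1}{v_{i-1}}{\var{fetch}(\vb p,\vb z)_i}\\
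  \lno{2}& \vb y\defn\var{scan}_\circ(\vb u),
           \text{ marking each $i$ with $p_i\ne i-1$}\\
  \lno{3}& z_i\defn y_i\circ v_i
\end{empheq}

\begin{lemma}[Fold]\label{lem:fold}
Give each slot a key, so that equal keys are consecutive within each batch. Let
$p_i$ be the last slot before $i$ with the same key, or $0$ if there is none. Let
the intended $y_i$ be the $\circ$-product, from left to right, of the $v_j$ over
all $j<i$ with the same key as $i$. Let lines 3 and 1 give the intended $\vb z$ and
$\vb u$. If $\vb p,\vb v$ are ready through $t$ and $\vb z$ is ready through $t-1$,
then $O(\gamma L)$ time later $\vb u,\vb y,\vb z$ are ready through $t$.
\end{lemma}
\begin{proof}
If $p_i=j\ne0$, then $i$ is the first slot after $j$ with the same key. So the
nonzero pointers are distinct, and Lemma~\ref{lem:fetch} applies.

We check that the intended values satisfy line 2. By definition, $y_i=z_{p_i}$. If
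$p_i\ne i-1$, this says $y_i=u_i$. If $p_i=i-1>0$, it says $y_i=y_{i-1}\circ u_i$.
Also $y_1=0=u_1$. This is the recurrence of Lemma~\ref{lem:scan}.

Now let $i$ lie in one of the first $t$ batches. If $p_i\ne i-1$, then $p_i$ is $0$
or lies in an earlier batch than $i$, because equal keys are consecutive within a
batch. So $z_{p_i}$ has already settled. Thus in either branch of line 1, $u_i$
needs only settled inputs. By Lemma~\ref{lem:timing}, $\vb u$ is ready through $t$
after $O(L^2)$ time. Then $\vb y$ and $\vb z$ follow within $O(\gamma L)$ time.
\end{proof}

\subsection{The Memory Circuit}

We use $\var{fold}$ with two operations. The first is $\max$, taken coordinatewise
on pairs of nonnegative integers; it has $\gamma=L$. The second acts on pairs
$(t,x)$ of a batch number and a word, with $0$ adjoined as the identity:
\[
  (t,x)\bullet(t',x')\defn\begin{cases}
    (t,x) & \text{if } t>t',\\
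    (t',x') & \text{if } t<t',\\
    (t,x\star x') & \text{if } t=t'.
  \end{cases}
\]
Under any bracketing, a $\bullet$-product consists of the largest batch number and
the $\star$-product, in order, of the words that carry it. So $\bullet$ is
associative. It has $\gamma=L^2$.

The circuit $\var{memory}(\vb r)$ follows. Lines 2 and 3 are repeated for
$d=1,\dots,\ell$. We write $a_i[d]$ for the $d$-th most significant bit of $a_i$,
and we number the coordinates of a pair $0$ and $1$.
\begin{empheq}[box=\fbox]{align*}
  \lno{1}& p^0_i\defn i-1\\
  \lno{2}& \qquad v^d_i\defn\ite{a_i[d]=0}{(i,0)}{(0,i)}\\
  \lno{3}& \qquad p^d_i\defn\text{coordinate $a_i[d]$ of }
           \var{fold}_{\max}(\vb p^{d-1},\vb v^d)_i\\
  \lno{4}& v_i\defn\ite{r_i\text{ is a write}}{(t_i,x_i)}{0}\\
  \lno{5}& \text{output }i\defn\text{the word in }
           \var{fold}_\bullet(\vb p^\ell,\vb v)_i
\end{empheq}

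\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Call the first $d$ bits of $a_i$ the \emph{$d$-key} of slot $i$. Each batch is
sorted by address, so for every $d$ its equal $d$-keys are consecutive. Let the
intended $p^d_i$ be the last slot before $i$ with the same $d$-key, or $0$. This
agrees with line 1, and Lemma~\ref{lem:fold} applies to every $\var{fold}$.

Coordinate $\beta$ of $\var{fold}_{\max}(\vb p^{d-1},\vb v^d)_i$ is the largest
$j<i$ that shares the $(d-1)$-key of $i$ and has $a_j[d]=\beta$, or $0$ if there is
none. For $\beta=a_i[d]$ this is $p^d_i$, so the intended values satisfy line 3.

Line 5 takes the $\bullet$-product of all writes to $a_i$ in slots before $i$. If
$r_i$ is a read, these are exactly the writes to $a_i$ in earlier batches. This
proves (a).

For (b), apply Lemma~\ref{lem:fold} to the $\ell+1$ folds in turn. The time is
$\ell\cdot O(L^2)+O(L^3)=O(L^3)$. The size is $(\ell+1)\cdot O(NL^3)=O(NL^4)$.
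\end{proof}

\section{PRAM from Memory}

We now construct $C_n$ and prove Theorem~\ref{thm:main}.

\subsection{The Circuit}

A \emph{state} is a step number $t\ge1$ together with a processor's local state, so
it is never $0$. Fix an input on which $\mathcal P$ takes $T$ steps. List the states
from which instructions are executed, by step and then by priority, and pad the
list with zeros to length $N$. This is the intended value of the array $\vb s$. The
intended end flags $\vb b$ are $1$ exactly at the last state of each step.

Thus batch $t\le T$ is step $t$. The unused slots, of which there is at least one,
form batch $T+1$. We also use arrays of length $2N$, in which positions $2i-1$ and
$2i$ belong to the batch of slot $i$. Their end flags are
$\vb e\defn(0,b_1,0,b_2,\dots,0,b_N)$.

Each slot has two local circuits. Since the program has constant size, both have
size and depth $O(L^2)$.
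\begin{itemize}
  \item $\var{request}(j,s,w)$ is the tuple $(a,[s\text{ writes}],j,s,w)$, where $a$
    is the address that $s$ accesses. If $s$ makes no memory access, or if $s=0$,
    the request is a read of address $0$. The word and batch number of a write are
    taken from $s$.
  \item $\var{execute}(r,g)$ takes such a request $r$ and runs the instruction of
    $s$, using $w$ as the word popped from the tape and $g$ as the word read from
    memory. It returns two entries: $(1,j,s')$ for the processor's next state $s'$,
    and $(2,j,s'')$ for its new child's state $s''$. An entry is $0$ if that
    successor does not exist. Both are $0$ if $s=0$.
\end{itemize}
Here is all of $C_n$, where $s_{\mathrm{init}}$ is the initial state. Every line
except line 3 is a block.
\begin{empheq}[box=\fbox]{align*}
  \lno{1}& \vb w\defn\var{unpack}\bigl(\langle[s_i\text{ pops a word}]\rangle_i,\
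           \text{input tape}\bigr)\\
  \lno{2}& \vb r\defn\var{sort}\bigl(\vb b,\
           \langle\var{request}(i,s_i,w_i)\rangle_i\bigr)\\
  \lno{3}& \vb g\defn\var{memory}(\vb r)\\
  \lno{4}& \vb c\defn\var{sort}\bigl(\vb e,\
           \var{execute}(r_1,g_1)\concat\dots\concat\var{execute}(r_N,g_N)\bigr)\\
  \lno{5}& h_k\defn e_k\cdot[c_k=0]\\
  \lno{6}& q_k\defn\ite{[c_k=0]\vee h_1\vee\dots\vee h_k}{0}
           {(\text{the state in }c_k,\ e_k)}\\
  \lno{7}& \langle(s_i,b_i)\rangle_i\defn
           (s_{\mathrm{init}},1)\concat\var{pack}(\vb q)\\
  \lno{8}& \text{output tape}\defn\var{pack}\bigl(\langle
           \ite{s_i\text{ outputs a word }x}{(1,x)}{0}\rangle_i\bigr)
\end{empheq}
The tag $1$ in line 8 distinguishes output words from the blanks that follow them.
The bits $h_k$ detect halting. They change no intended value of $\vb q$, but
without them the unused slots would wait for one another forever.

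\subsection{Correctness}

Starting from the intended $\vb s$ and $\vb b$, let lines 1--6 and
Lemma~\ref{lem:memory} give the intended values of the other arrays. We check that
line 8 produces the output of $\mathcal P$ and that line 7 reproduces $\vb s$ and
$\vb b$.

The slots are listed in the order in which the tapes serve them, so lines 1 and 8
handle the tapes correctly. Line 2 yields an ordered array of requests, in which a
step's writes to one address appear in priority order. By
Lemma~\ref{lem:memory}(a), each read receives the word that it receives in the
PRAM. Hence $\var{execute}$ produces the true successor states.

After line 4, batch $t$ of $\vb c$ lists zeros, then survivors, then children. The
last two groups are each ordered by originating slot $j$, so the states appear in
the priority order of step $t+1$. If $t<T$, the batch contains a state, and its last
state is the one with $e_k=1$. Batches $T$ and $T+1$ contain only zeros. So the
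first $k$ with $h_k=1$ is the last position of batch $T$. The nonzero entries of
$\vb q$ are therefore the pairs $(s_i,b_i)$ of batches $2,\dots,T$, in order, and
batch $t$ of $\vb q$ supplies those of batch $t+1$. This verifies line 7.

\subsection{Complexity}

\paragraph{Size.}
The memory has $O(NL^4)$ gates, and every other line has $O(NL^3)$. Since
$N\le2W$, the total is $O(W\cdot L^4)$.

\paragraph{Delay.}
It remains to show that the wires do settle to the intended values. We prove the
following for $t=1,\dots,T+1$, with a sufficiently large $\Delta=O(L^3)$ that does
not depend on $t$ or on the input.

\begin{invariant}
By time $t\Delta$, the arrays $\vb s,\vb b$ are ready through $t$, and the memory's
arrays are ready through $t-1$.
\end{invariant}

This holds for $t=1$, because batch $1$ is the constant $(s_{\mathrm{init}},1)$.
Suppose that it holds for $t$. Go through lines 1--6 in order, using
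Lemma~\ref{lem:memory}(b) for line 3. In each other line, the outputs in the first
$t$ batches need only the input tape and entries in those batches
(Lemmas~\ref{lem:sort} and~\ref{lem:pack}), so Lemma~\ref{lem:timing} applies.
Within $O(L^3)$ time, the arrays of all six lines, including those inside the
memory, are ready through $t$. There are now three cases.
\begin{itemize}
  \item If $t<T$, the settled prefix of $\vb q$ contains all the pairs $(s_i,b_i)$
    of batch $t+1$. By Lemma~\ref{lem:pack}, line 7 delivers them in $O(L)$ time.
    This gives the invariant for $t+1$.
  \item If $t=T$, the bit $h_k$ at the end of batch $T$ has settled to $1$. Every
    later entry of $\vb q$ needs only this bit, so it settles to $0$ in $O(L)$ time.
    Line 7 then has all its inputs, and $\vb s,\vb b$ settle completely in $O(L)$
    further time. This gives the invariant for $T+1$.
  \item If $t=T+1$, every input of every block has now settled. So every wire of
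    $C_n$ settles within $O(L^3)$ further time.
\end{itemize}
All wires thus settle by time $(T+2)\Delta=T\cdot O(L^3)$, and the output is that of
$\mathcal P$. Since this holds on every input, $C_n$ is legal. This proves
Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}

The simulation uses feedback in two ways. Each $\var{fold}$ fetches results of
earlier batches, and each batch supplies the states of the next. Both loops advance
one batch at a time, so a single induction gives the delay bound and legality
together.

\paragraph{An open question.}
Heath~\cite{Hea23} asks whether the overhead can be reduced, and we leave this
open. In our circuit, the fourth logarithm in the size comes only from the $\ell$
folds that compute the previous-access pointers $\vb p^\ell$. Everything else has
$O(W\cdot L^3)$ gates. Can these pointers be computed within that bound, without
any batch waiting for a later one?

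\end{document}
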